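\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\title{Derived categories of toric divisorial extractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kawamata's theorem on the semi-orthogonal complement
for a toric divisorial extraction, by counting weights in a graded polynomial
ring.
We also prove his finiteness theorem for Fourier-Mukai partners without the
minimal model program.
\end{abstract}

\section{Introduction}

This note revisits Kawamata's paper \cite{toricII}.
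Its main theorem says that a toric divisorial extraction makes the derived
category smaller, and that the complement has a full exceptional collection of
sheaves.

The original proof decomposes the complement into copies of the derived
category of the center, and then applies the earlier paper \cite{toric} to the
center.
The decomposition rests on the embedding theorem of \cite{crepant} and the
vanishing theorem behind it, on three normalized fiber products of stacks, and
on the smoothness of a Mori fiber space of stacks.
Ballard, Favero and Katzarkov (\cite{BFK}~\S 5) later deduced such
decompositions from their general theory of variation of GIT quotients;
see also \cite{HL}.
Theirs is the simplest treatment known to us, and the closest to ours.

In \S 2 we prove the decomposition from scratch in two short lemmas.
The idea of placing both stacks in a larger one and confining the weights to a
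``window'' is not ours.
It goes back to \cite{Francia}, \cite{VdB}, \cite{HHP} and \cite{Segal}, and
Lemma~\ref{window} is that argument.
The saving lies in the treatment of the complement (Lemma~\ref{coset}).
The general theory imposes weight conditions on arbitrary complexes along
unstable strata, and has to modify a complex until it satisfies them.
We use only categories generated by invertible sheaves, and enlarge the small
window to the large one by adjoining one coset of the Picard group of the
center at a time.
Generation then holds by construction, and the single formula (\ref{hom})
gives both full faithfulness and semi-orthogonality.
We need no vanishing theorem, no stratification and no analysis of generic
stabilizers, and the geometry of the exceptional divisor plays no role.

Our last step, the appeal to \cite{toric} for the center, is the same as in
\cite{toricII}.
In \S 3 we show that our lemmas also produce an exceptional collection on the
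center, so that \cite{toric} is needed only to know that its members can be
chosen to be sheaves.

In \S 4, which is independent of the rest, we treat the second theorem of
\cite{toricII}, on Fourier-Mukai partners.
We replace the crepant extractions and Mori dream spaces used there by a look
at the poles of the invariant volume form.

\section{Divisorial extraction}

We work over $\mathbf{C}$ and write $D(\mathcal{X})=D^b(\Coh(\mathcal{X}))$.
By a {\em toric pair} we mean a projective $\mathbf{Q}$-factorial toric variety
with an invariant $\mathbf{Q}$-divisor whose coefficients have the form
$1-1/r$ for positive integers $r$.
It has an associated smooth Deligne-Mumford stack.
The only theorem on derived categories which we quote in this section is
\cite{toric}~Theorem~1.1:

\begin{quote}
$(*)$ The derived category of the stack of a toric pair has a full exceptional
collection of sheaves.
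\end{quote}

The following is \cite{toricII}~Theorem~1.

\begin{Thm}\label{main}
Let $(X,B)$ and $(Y,C)$ be toric pairs with stacks $\mathcal{X}$ and
$\mathcal{Y}$.
Let $\phi: X \to Y$ be a toric birational morphism whose exceptional locus is a
prime divisor, and suppose that $C=\phi_*B$ and
\[
K_X+B<\phi^*(K_Y+C).
\]
Then $D(\mathcal{X})$ admits a fully faithful triangulated functor $\Phi$ to
$D(\mathcal{Y})$ for which $\Phi(D(\mathcal{X}))^{\perp}$ has a full
exceptional collection of sheaves.
\end{Thm}

\begin{proof}
We prove two lemmas on graded rings, and then apply them to the Cox ring of
$\mathcal{X}$.

Let $R$ be a polynomial ring graded by a finitely generated abelian group $A$,
the degrees of the variables lying in an open half space of $A_{\mathbf{Q}}$.
Put $G=\Hom(A,\mathbf{C}^*)$.
For a $G$-invariant open subset $U \subset \Spec R$ we write
$D_G(U)=D([U/G])$.
Denoting the shift of the grading by $(\chi)$, we have
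\[
\Hom^*(\mathcal{O}(\chi'),P(\chi))=H^*(U,P)_{\chi-\chi'}
\]
for an equivariant coherent sheaf $P$.
Every such $P$ comes from a finitely generated graded module, which has a
finite graded free resolution.
Hence the $\mathcal{O}(\chi)$ generate $D_G(U)$ as a triangulated category.
We recall that a triangulated functor is fully faithful as soon as it is
bijective on $\Hom^*$ between generators.

Fix a homomorphism $w: A \to \mathbf{Z}$, called the {\em weight}.
Write $R=\mathbf{C}[x,y,z]$, where $x$, $y$ and $z$ are the lists of variables
of positive, zero and negative weight.
Let $a$ be the sum of the weights of the $x_i$, and $-b$ that of the $z_i$.
Let $A_0 \subset A$ be generated by the degrees of the $y_i$, and put
$G_0=\Hom(A_0,\mathbf{C}^*)$.
We assume:

\begin{enumerate}
\item[(i)] $U$ is a union of sets $\{h \ne 0\}$ for monomials $h$ of
weight $0$;
\item[(ii)] $A_0$ has finite index in $\Ker w$;
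\item[(iii)] $a<b$.
\end{enumerate}
We set
\[
U_+=U \setminus \{x=0\}, \quad U_-=U \setminus \{z=0\}, \quad
V=U \cap \{x=z=0\}.
\]
Let $W_c \subset D_G(U)$ be the triangulated subcategory generated by the
$\mathcal{O}(\chi)$ with $-a<w(\chi) \le c$.
We shall use the Koszul complex of $x$,
\begin{equation}\label{Koszul}
0 \to \mathcal{O}(\chi-\textstyle\sum_i \deg x_i) \to \dots \to
\bigoplus_i \mathcal{O}(\chi-\deg x_i) \to \mathcal{O}(\chi) \to 0.
\end{equation}
Its two ends have weights $w(\chi)-a$ and $w(\chi)$, and all the other summands
have weights strictly in between.

\begin{Lem}\label{window}
The restriction functors $W_0 \to D_G(U_+)$ and $W_{b-a} \to D_G(U_-)$ are
equivalences.
\end{Lem}

\begin{proof}
Using only (i), we show that the $\mathcal{O}(\chi)$ with weights in any $a$
consecutive integers generate a category which restricts by an equivalence to
$D_G(U_+)$.
This is the first assertion, and the second follows on replacing $w$ by $-w$.
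If $a=0$, then both categories are zero, so let $a>0$.

The local cohomology $H^*_{(x)}(R)$ is spanned by the Laurent monomials whose
exponents are negative in all the $x_i$ and non-negative in $y$ and $z$.
Thus its weights are at most $-a$.
This remains true after inverting a monomial of weight $0$, hence for
$H^*_{\{x=0\}}(U,\mathcal{O})$ by the \v{C}ech spectral sequence of the
covering (i).
Therefore
\[
H^*(U,\mathcal{O})_{\chi-\chi'} \to H^*(U_+,\mathcal{O})_{\chi-\chi'}
\]
is bijective if $w(\chi-\chi')>-a$, and the restriction is fully faithful.

On $U_+$ the complex (\ref{Koszul}) is exact.
So if the essential image contains all the $\mathcal{O}(\chi)$ of $a$
consecutive weights, it contains those of the next weight on either side.
By induction it contains every $\mathcal{O}(\chi)$.
\end{proof}

By (ii), only finitely many cosets of $A_0$ have weight in the interval
$(0,b-a]$.
Choose representatives $\chi_1,\dots,\chi_s$ with
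$w(\chi_1) \le \dots \le w(\chi_s)$.
A monomial of weight $0$ which does not involve $x$ does not involve $z$
either, so (i) gives $U \cap \{x=0\}=V \times \Spec \mathbf{C}[z]$.
Pulling back from $V$ to this closed subset, pushing forward to $U$ and
twisting, we obtain exact functors
\[
\Psi_j: \Coh([V/G_0]) \to \Coh([U/G]), \qquad
\Psi_jP=(P \otimes_{\mathbf{C}} \mathbf{C}[z])(\chi_j).
\]
Here $G$ acts on $P$ through $G \to G_0$.

\begin{Lem}\label{coset}
The functors $\Psi_j: D_{G_0}(V) \to D_G(U)$ are fully faithful, and there is a
semi-orthogonal decomposition
\[
W_{b-a}=\langle \Psi_sD_{G_0}(V),\dots,\Psi_1D_{G_0}(V),W_0 \rangle.
\]
\end{Lem}

\begin{proof}
Put $T_0=W_0$, and let $T_j$ be generated by $T_{j-1}$ and the
$\mathcal{O}(\chi)$ with $\chi \in \chi_j+A_0$.
Then $T_s=W_{b-a}$.

The degrees of $H^*(V,P)$ lie in $A_0$, and non-constant monomials in $z$ have
negative weight.
Hence, whenever $w(\chi) \le w(\chi_j)$,
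\begin{equation}\label{hom}
\Hom^*(\mathcal{O}(\chi),\Psi_jP)
=(H^*(V,P) \otimes \mathbf{C}[z])_{\chi_j-\chi}
=H^*(V,P)_{\chi_j-\chi}.
\end{equation}
This vanishes unless $\chi \in \chi_j+A_0$.
Thus the image of $\Psi_j$ lies in $T_{j-1}^{\perp}$.

Now let $\chi=\chi_j+\beta$ with $\beta \in A_0$.
The complex (\ref{Koszul}) resolves $\Psi_j\mathcal{O}_V(\beta)$.
Its summands other than $\mathcal{O}(\chi)$ have weights strictly between $-a$
and $w(\chi_j)$.
So the kernel of the surjection
$\mathcal{O}(\chi) \to \Psi_j\mathcal{O}_V(\beta)$ belongs to $T_{j-1}$.
It follows that $T_j$ is generated by $T_{j-1}$ and the image of $\Psi_j$, and
that
\[
\Hom^*(\Psi_j\mathcal{O}_V(\beta),\Psi_jP)
\cong \Hom^*(\mathcal{O}(\chi),\Psi_jP)
=\Hom^*(\mathcal{O}_V(\beta),P),
\]
the last equality being (\ref{hom}).
For a class $e$ on the right, this isomorphism sends $\Psi_j(e)$ to
$e \otimes 1$ and then to $e$.
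Hence $\Psi_j$ is fully faithful, and
$T_j=\langle \Psi_jD_{G_0}(V),T_{j-1} \rangle$.
\end{proof}

It remains to recognize $\mathcal{X}$, $\mathcal{Y}$ and the center as the
quotients of $U_+$, $U_-$ and $V$.
We recall the Cox construction (\cite{BCS}, \cite{FMN}).
Consider a toric pair with dual lattices $N$ and $M$, fan $\Sigma$, primitive
ray generators $v_i$ $(i \in I)$ and boundary $\sum (1-1/r_i)D_i$.
We put $u_i=r_iv_i$ and regard cones as subsets of $I$.
Take one variable for each $i$, graded by
\[
A=\mathbf{Z}^I/\{(\langle m,u_i \rangle)_i \mid m \in M\}.
\]
The stack of the pair is $[U_{\Sigma}/G]$, where $U_{\Sigma}$ consists of the
points whose set of vanishing coordinates is a cone of $\Sigma$.
One may add to the family $(u_i)$ further vectors of $N$ whose indices belong
to no cone.
Indeed the new coordinates are invertible on $U_{\Sigma}$, the group $G$ acts
transitively on their values since the old $u_i$ span $N_{\mathbf{Q}}$, and
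setting them equal to $1$ gives back the old quotient.
The degrees lie in an open half space because the $u_i$ satisfy a linear
relation with all coefficients positive.

Let $R$ and $A$ be those of $(X,B)$, with $I=\{0,1,\dots,l\}$ and $D_0$ the
exceptional divisor.
Let $\tau=\{1,\dots,\alpha\}$ be the cone of $\Sigma_Y$ which contains $u_0$ in
its relative interior, and write
\[
bu_0=a_1u_1+\dots+a_{\alpha}u_{\alpha}
\]
with positive integers $a_i$ and $b$.
This relation defines $w: A \to \mathbf{Z}$, for which the variables
$z,x_1,\dots,x_{\alpha},y_{\alpha+1},\dots,y_l$ have weights
$-b,a_1,\dots,a_{\alpha},0,\dots,0$.
Since $K_X+B=-\sum D_i/r_i$, we have
\[
K_X+B-\phi^*(K_Y+C)=\frac{a-b}{br_0}D_0,
\]
so the hypothesis of the theorem is (iii).

For each maximal cone $\sigma$ of $\Sigma_Y$ we choose a monomial $h_{\sigma}$
of weight $0$.
If $\sigma \supset \tau$, it is the product of the variables with indices
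outside $\sigma \cup \{0\}$.
If $\sigma \not\supset \tau$, it involves exactly the variables with indices
outside $\sigma$; these include $z$ and some $x_i$, so the exponents can be
chosen to give weight $0$.
Then $U=\bigcup_{\sigma} \{h_{\sigma} \ne 0\}$ satisfies (i).

By construction $U_-=U_{\Sigma_Y}$, with $u_0$ as an added vector.
The fan $\Sigma_X$ is a simplicial refinement of $\Sigma_Y$ with one new ray,
so it arises by replacing each maximal cone $\sigma \supset \tau$ by the cones
$(\sigma \cup \{0\}) \setminus \{i\}$ for $i \in \tau$.
This says that $U_+=U_{\Sigma_X}$.
Thus
\[
[U_+/G]=\mathcal{X}, \qquad [U_-/G]=\mathcal{Y}.
\]
The center $F=\phi(D_0)$ is the projective $\mathbf{Q}$-factorial toric variety
with lattice $N/(N \cap \mathbf{R}\tau)$ and cones $\sigma \setminus \tau$ for
$\sigma \supset \tau$.
The set $V$ and the group
\[
A_0=\mathbf{Z}^{l-\alpha}/(M \cap \tau^{\perp})
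\]
are exactly the Cox data of this fan for the images of
$u_{\alpha+1},\dots,u_l$.
So $\mathcal{F}=[V/G_0]$ is the stack of a toric pair on $F$.
The ranks of $A_0$ and $A$ are $l-\dim X$ and $l+1-\dim X$, whence (ii).

Lemma~\ref{window} now gives the fully faithful functor
\[
\Phi: D(\mathcal{X}) \cong W_0 \subset W_{b-a} \cong D(\mathcal{Y}).
\]
By Lemma~\ref{coset}, $\Phi(D(\mathcal{X}))^{\perp}$ has a semi-orthogonal
decomposition into $s$ copies of $D(\mathcal{F})$.
They are embedded by the functors $P \mapsto (\Psi_jP)\vert_{U_-}$, which send
sheaves to sheaves.
We conclude by applying $(*)$ to $\mathcal{F}$.
\end{proof}

\section{Exceptional collections on the center}

The proof of Theorem~\ref{main} is complete.
We add that the same two lemmas give the exceptional collection in $(*)$, apart
from the assertion that its members are sheaves.
The method, moving a stability condition until the quotient becomes empty, is
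that of \cite{BFK}~\S 5, and corresponds to the minimal model program used in
\cite{toric}.

\begin{Prop}\label{center}
The derived category of the stack of a toric pair has a full exceptional
collection.
\end{Prop}

\begin{proof}
Let $R$ be a graded polynomial ring as in \S 2 such that the degrees $d_i$ of
the variables generate $A$.
For $\theta \in A_{\mathbf{Q}}$, let $U(\theta)$ be the set of points $p$ such
that $\theta$ lies in the cone spanned by the $d_i$ with $p_i \ne 0$.
A {\em wall} is a hyperplane spanned by some of the $d_i$.
Off the walls, $U(\theta)$ is locally constant in $\theta$.

If $R$ is the Cox ring of a toric pair and $\theta$ is ample, then
$U(\theta)=U_{\Sigma}$, because the solutions $c_i \ge 0$ of
$\theta=\sum c_id_i$ form a polytope with normal fan $\Sigma$ and facets
$\{c_i=0\}$.
The ample cone is open.
So it suffices to show that $D_G(U(\theta))$ has a full exceptional collection
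for every $R$ and every $\theta$ off the walls.
We use induction on the number of variables.
If there are none, the quotient is a point.

Put $\delta=\sum d_i$.
After a small change of $\theta$, no point of the line $\theta-t\delta$ lies on
two walls.
Since $U(\theta-t\delta)$ is empty for large $t$, it is enough to carry the
assertion from $\eta-\epsilon\delta$ to $\eta+\epsilon\delta$, where $\eta$ is
a point of the line on a wall $H$ and $\epsilon>0$ is small.
The line is not contained in $H$, so $H$ has an equation $w: A \to \mathbf{Z}$
with $w(\delta)<0$.
This is (iii), and (ii) holds because $H$ is a wall.
The set $U=U(\eta)$ satisfies (i), with the monomials obtained by clearing
denominators in the expressions $\eta=\sum c_id_i$ with rational $c_i \ge 0$.

As $H$ is the only wall through $\eta$, a cone which is spanned by some of the
$d_i$ and contains $\eta$ coincides near $\eta$ with $H$, with a half space
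bounded by $H$, or with the whole space.
Hence it contains $\eta-\epsilon\delta$ (resp.\ $\eta+\epsilon\delta$) if and
only if it has a generator of positive (resp.\ negative) weight.
Therefore
\[
U(\eta-\epsilon\delta)=U_+, \qquad U(\eta+\epsilon\delta)=U_-.
\]
Moreover $V$ is the set $U(\eta)$ for the smaller ring $\mathbf{C}[y]$ graded
by $A_0$.
No wall for this ring contains $\eta$, since together with some
$d_i \notin H$ it would span a second wall through $\eta$.
So $D_{G_0}(V)$ has a full exceptional collection by induction.
By Lemmas~\ref{window} and \ref{coset}, $D_G(U_-)$ has one if $D_G(U_+)$ does.
\end{proof}

\begin{Rem}
Thus everything in Theorem~\ref{main} except the words ``of sheaves'' is
independent of \cite{toric}.
For those words we rely on the published statement $(*)$, exactly as
\cite{toricII} does, and we have not reproved it.
The induction above gives only complexes, because an embedding
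$D_G(U_+) \to D_G(U_-)$ need not preserve sheaves; this point is not discussed
in \cite{toric}~\S 5 either.

The use of $(*)$ cannot be avoided for our $\Phi$, which has the same image as
the functor of \cite{toricII}~Lemma~2.
Take the product of the minimal resolution of $\mathbf{P}(1,1,3)$ with any
toric pair, whose stack we call $\mathcal{F}$.
Then $a=2$, $b=3$ and $s=1$, and the assertion about the complement is precisely
$(*)$ for $\mathcal{F}$.
\end{Rem}

\section{Fourier-Mukai partners}

Kawamata conjectured in \cite{DK} that a smooth projective variety has only
finitely many Fourier-Mukai partners, and settled the toric case in
\cite{toricII}~Theorem~5.
We construct the birational map by his argument, and then find the fan of the
partner directly.

\begin{Thm}
Let $X$ be a projective $\mathbf{Q}$-factorial toric variety, let $Y$ be a
projective variety with quotient singularities, and let
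$\Phi: D(\mathcal{X}) \to D(\mathcal{Y})$ be a triangulated equivalence for
their associated stacks.
Then $Y$ is a $\mathbf{Q}$-factorial toric variety, so that its singularities
are abelian quotients, and the support of the kernel of $\Phi$ contains the
graph of a toric birational map $\phi: X \dashrightarrow Y$.
For fixed $X$, the pairs $(Y,\phi)$ fall into finitely many isomorphism classes.
\end{Thm}

\begin{proof}
Let $T \subset X$ be the torus, $B=\sum D_i$ its complement, and $\Pi$ the
convex hull of the primitive ray generators $v_i$.
Let $X^{\circ}$ be the union of the affine charts of the rays through the
vertices of $\Pi$.
For a vertex $v_i$, choose $m \in M_{\mathbf{Q}}$ with
$\langle m,v_i \rangle=1>\langle m,v_j \rangle$ for all $j \ne i$.
Then
\[
-K_X \sim_{\mathbf{Q}} \sum_j (1-\langle m,v_j \rangle)D_j,
\]
an effective divisor whose support is the complement of the chart of $v_i$.
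Hence $K_X$ is negative on every complete curve which meets $X^{\circ}$.

By \cite{equiv}, $\Phi$ is given by a kernel
$E \in D(\mathcal{X} \times \mathcal{Y})$, unique up to isomorphism.
Since $\Phi$ commutes with the Serre functors, $\dim X=\dim Y$ and
$E \otimes p_1^*\omega_{\mathcal{X}} \cong E \otimes p_2^*\omega_{\mathcal{Y}}$.
Let $\Gamma \subset X \times Y$ be the support of $E$, and let $Z$ be the
normalization of any component, with projections $p$ and $q$.
Pull back a cohomology sheaf of $E$ whose support contains this component to a
finite normal cover of $Z$ which lifts to the stack, and take determinants.
We obtain
\begin{equation}\label{K}
p^*K_X \sim_{\mathbf{Q}} q^*K_Y.
\end{equation}
Thus no curve in a fiber $\Gamma_y \subset X$ meets $X^{\circ}$.

For a smooth point $y \in Y$, the fiber $\Gamma_y$ is the support of the
indecomposable object $\Phi^{-1}(\mathcal{O}_y)$, so it is connected.
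If it meets $T$, it is therefore a single point.
Different such $y$ give different points, because two non-zero complexes
supported at the same point of $T$ have non-zero $\Hom^*$.
As $\Phi(\mathcal{O}_x) \ne 0$ for $x \in T$, we can choose $Z$ dominating $X$.
Then $q$ is quasi-finite on $p^{-1}(X^{\circ})$, hence dominant, and $p$ and
$q$ are generically injective.
So $\phi=qp^{-1}$ is birational, and every prime divisor of $X^{\circ}$ is also
a prime divisor of $Y$.

Define both $K_X=-B$ and $K_Y$ by the invariant volume form $\Omega$ of $T$.
By (\ref{K}), a multiple of $p^*K_X-q^*K_Y$ is the divisor of a rational
function.
This function has no zero or pole along a divisor common to $X$ and $Y$.
So it is a unit on $X^{\circ}$, and it is constant because the vertices of
$\Pi$ span $N_{\mathbf{Q}}$.
Thus $p^*K_X=q^*K_Y$.

Let $v$ be the valuation of a prime divisor of $Y$.
The order of $\Omega$ along $v$ is then $-v(B) \le 0$.
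If it is $0$, the center of $v$ on $X$ meets $T$, and it is a divisor, since
$\Omega$ vanishes along every exceptional divisor over the smooth variety $T$.
Otherwise we use the standard fact that $\Omega$ has poles only along toric
valuations, and that these poles are simple.
(On a smooth toric model the center of a pole is an orbit closure; blow it up
and repeat, using \cite{KM}~Lemma~2.45.)
So $v$ belongs to the finite set
\[
S=\{v \in N \mid v(B)=1\} \subset \Pi \cap N.
\]
We have shown that the prime divisors of $Y$ are those of $T$ together with
divisors $D_v$ for $v$ in a subset $S_Y \subset S$.

Since $\mathbf{C}[T]$ is factorial, $Y$ has a very ample divisor of the form
$\sum_{v \in S_Y} c_vD_v$.
Its space of sections
\[
\{g \in \mathbf{C}[T] \mid v(g) \ge -c_v \text{ for all } v \in S_Y\}
\]
is spanned by monomials.
Thus $\phi$ is a birational monomial map, and the normal variety $Y$ is toric
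with torus $T$.
It is $\mathbf{Q}$-factorial because it has quotient singularities.
Its fan determines $(Y,\phi)$ up to isomorphism and has all its ray generators
in $S$, which leaves finitely many possibilities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK}
M.~Ballard, D.~Favero and L.~Katzarkov.
{\em Variation of geometric invariant theory quotients and derived categories}.
J. Reine Angew. Math. {\bf 746} (2019), 235--303.

\bibitem{BCS}
L.~Borisov, L.~Chen and G.~Smith.
{\em The orbifold Chow ring of toric Deligne-Mumford stacks}.
J. Amer. Math. Soc. {\bf 18} (2005), 193--215.

\bibitem{FMN}
B.~Fantechi, E.~Mann and F.~Nironi.
{\em Smooth toric Deligne-Mumford stacks}.
J. Reine Angew. Math. {\bf 648} (2010), 201--244.

\bibitem{HL}
D.~Halpern-Leistner.
{\em The derived category of a GIT quotient}.
J. Amer. Math. Soc. {\bf 28} (2015), 871--912.

\bibitem{HHP}
M.~Herbst, K.~Hori and D.~Page.
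{\em Phases of $N=2$ theories in $1+1$ dimensions with boundary}.
arXiv:0803.2045.

\bibitem{Francia}
Y.~Kawamata.
{\em Francia's flip and derived categories}.
In Algebraic Geometry, de Gruyter, 2002, 197--215.

\bibitem{DK}
Y.~Kawamata.
{\em $D$-equivalence and $K$-equivalence}.
J. Differential Geom. {\bf 61} (2002), 147--171.

\bibitem{equiv}
Y.~Kawamata.
{\em Equivalences of derived categories of sheaves on smooth stacks}.
Amer. J. Math. {\bf 126} (2004), 1057--1083.

\bibitem{crepant}
Y.~Kawamata.
{\em Log crepant birational maps and derived categories}.
J. Math. Sci. Univ. Tokyo {\bf 12} (2005), 211--231.

\bibitem{toric}
Y.~Kawamata.
{\em Derived categories of toric varieties}.
Michigan Math. J. {\bf 54} (2006), 517--535.

\bibitem{toricII}
Y.~Kawamata.
{\em Derived categories of toric varieties II}.
Michigan Math. J. {\bf 62} (2013), 353--363; arXiv:1201.3460.

\bibitem{KM}
J.~Koll\'ar and S.~Mori.
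{\em Birational Geometry of Algebraic Varieties}.
Cambridge Univ. Press, 1998.

\bibitem{Segal}
E.~Segal.
{\em Equivalences between GIT quotients of Landau-Ginzburg B-models}.
Comm. Math. Phys. {\bf 304} (2011), 411--432.

\bibitem{VdB}
M.~Van den Bergh.
{\em Non-commutative crepant resolutions}.
In The Legacy of Niels Henrik Abel, Springer, 2004, 749--770.

\end{thebibliography}

\end{document}
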